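\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\indc}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Gram}{\mathrm{Gram}}
\newcommand{\Binom}{\mathrm{Binom}}

\begin{document}

\title{Minimax mislabeling rates for clustering\\ with adversarial outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the clustering of $n$ points from a $d$-dimensional sub-Gaussian mixture when an adversary inspects the sample and adds outliers, numbering a fraction $1-\delta$ of the smallest cluster. Jana, Yang and Kulkarni obtained the outlier-free mislabeling rate $e^{-(1+o(1))\snr^2/2}$ in this model, given a good initialization and a signal-to-noise ratio $\snr\gg\sqrt{d/\delta}$. For a fixed number of clusters of comparable sizes and fixed $\delta\in(0,1)$, we determine the minimax rate in every dimension. It is the sum of the exponential term and a new term that decays only polynomially in $\snr$. The new term appears when $\snr$ falls below the order $d^{1/4}$, whatever the sample size, so no dimension-free separation condition guarantees the outlier-free rate. For $d\le\delta n$ we also find the sharp dependence on $\delta$: the threshold is $\snr=\sqrt{2\log(1/\delta)}+O(1)$. Our estimators need no initialization, and for $d\le n$ the minimax rate is attained in polynomial time.
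\end{abstract}

\section{Introduction}

\subsection{Problem}

Consider the mixture model
\begin{equation}\label{eq:model}
Y_i=\theta_{z_i}+w_i\in\reals^d,\qquad i=1,\dots,n,
\end{equation}
with unknown labels $z_i\in[k]$, $k\ge2$, and unknown centroids at mutual distances at least $\Delta$. The errors are independent and satisfy $\EE e^{\ip{u}{w_i}}\le e^{\sigma^2\|u\|^2/2}$ for all $u\in\reals^d$. Each cluster $T_g^*=\{i:z_i=g\}$ has at least $m=n\alpha$ points. An adversary, who knows the parameters and may randomize, sees these \emph{inliers}, adds at most
\[
q=(1-\delta)m,\qquad 0<\delta\le1,
\]
arbitrary points, and presents all $N\le n+q$ points in any order. We take $m$ and $q$ to be integers. An estimator labels all $N$ points and is judged on the inliers only:
\[
\ell(\hat z,z)=\min_{\pi}\frac1n\sum_{i=1}^n\indc{\hat z_i\ne\pi(z_i)},
\]
where $\pi$ ranges over the permutations of $[k]$. The \emph{minimax mislabeling} $\ell^*$ is the smallest $t$ such that some estimator has $\PP[\ell(\hat z,z)\le t]\ge0.99$ for every model in this class and every adversary. We write
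\[
\snr=\frac{\Delta}{2\sigma},\qquad L=\frac{d}{\snr^4}.
\]

Without outliers, and in moderate dimension, the optimal mislabeling is $e^{-(1+o(1))\snr^2/2}$ \cite{LZ16}. Jana, Yang and Kulkarni \cite[Theorem 2]{JYK} showed that an iteration based on coordinatewise medians keeps this rate in the presence of outliers, provided that it is well initialized and
\begin{equation}\label{eq:old}
\snr^2\gg\frac{d}{\alpha\delta}.
\end{equation}
In \cite[Remarks 2 and 3]{JYK} they suggest that a robust projection might replace $d$ by $\min\{d,k\}$, and they ask for the optimal dependence on $\delta$ and for an efficient robust initialization. We address these three questions.
\begin{itemize}
\item We give a polynomial-time algorithm that needs no initialization and tolerates any $q<m$ (Theorem~\ref{thm:upper}). Under \eqref{eq:old} it recovers the bound of \cite{JYK}. When $kd\le\delta m$, its separation requirement involves neither $d$ nor a power of $1/\delta$. The dimension enters through an additive term in the error.
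\item We show that this term is unavoidable, even for spherical Gaussian errors (Theorem~\ref{thm:lower}). Hence $d$ cannot be replaced by $\min\{d,k\}$. For fixed $k,\alpha$ and $\delta<1$ we determine the minimax rate in all dimensions (Theorem~\ref{thm:minimax}). Informally,
\[
n\ell^*\asymp ne^{-(1+o(1))\snr^2/2}+\indc{L\gtrsim1}\min\Big\{L\Big(1+\frac dn\Big),\ \sqrt{nL},\ n\Big\}.
\]
\item For fixed $k,\alpha$ and $d\le\delta n$, we show that $\snr\ge\sqrt{2\log(1/\delta)}+O(1)$ is the sharp separation condition (for $k\ge3$, or for two equal clusters), and that the second term above becomes $L\log(1/\delta)$ (Theorem~\ref{thm:delta}).
\end{itemize}

Section~\ref{sec:lower} explains why the dimension matters. Section~\ref{sec:method} describes the algorithm, Section~\ref{sec:results} states the main results, and Section~\ref{sec:sketch} outlines the arguments. Complete proofs are in the appendices.

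\subsection{Related works}

For uncontaminated data, the sharp exponent is attained by Lloyd's algorithm \cite{LZ16} and by spectral clustering \cite{LZZ21}. High-dimensional thresholds are given in \cite{Nd22,EGV24}. There the dimension acts only through $d/n$. With adversarial outliers it also acts through $L$, which does not decrease with $n$.

The closest follow-up to \cite{JYK} is by Jana, Fan and Kulkarni \cite{JFK}, who treat general error tails for bounded $d$ and $k$. Their initialization takes time exponential in $k$ and tolerates of order $n\alpha^2$ outliers. The robust spectral method of \cite{SSH23} has an exponential rate with a suboptimal constant. Algorithms based on list decoding or sums of squares work under dimension-free separation \cite{DKS18,DKKLT22,DKLP23,DHPT24}, and their robust versions recover most labels when the outliers are a small multiple of $m$. The method of \cite{Dm24} allows more outliers and returns a list of centroids. These works do not identify the minimax mislabeling. For community detection with an $\epsilon$ fraction of corrupted nodes, Liu and Moitra \cite{LM22} obtain the sharp exponent plus $O(\epsilon)$. Their loss also counts the corrupted nodes, which hides terms of the kind found here.

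Several of our tools are borrowed. Controlling the averages of all large subsets is the resilience principle of \cite{SCV18}. Clustering through a short list of candidates goes back to \cite{DKS18}, and pruning candidates by the sizes of their Voronoi cells appears in \cite{DKLP23}. Our projection step is a variant of the subspace isotropic filter of \cite{DKKLT21}. Lemma~\ref{lmm:avg} uses the variational method of \cite{CG17}.

Our lower bounds build on the standard device of making contaminated models indistinguishable \cite{CGR18}. Attacks aimed at a chosen test point are studied in supervised learning \cite{HKMMM22}, and \cite{WLF22} moves a Gaussian class center for this purpose. An adaptive adversary also exploits the realized noise in robust mean testing \cite{CHLLN23}, where a quantity resembling $L$ enters the sample complexity. The scale $\sqrt{\log(1/\delta)}$ is familiar from mean estimation near the breakdown point; see \cite{PN26}.

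\section{Insufficiency of dimension-free separation}\label{sec:lower}

Robust estimators locate a centroid to within $O(\sigma)$ in any dimension, given enough data. One might expect such an error to be harmless when $\Delta\gg\sigma$. The difficulty is that the adversary chooses the direction of the error after seeing the noise.

Heuristically, take $s$ points of the first cluster. Their average noise has length about $\sigma\sqrt{d/s}$. Moving the second centroid by $\rho\sigma$ in that direction lowers its mean squared distance to these points by about $2\rho\sigma^2\sqrt{d/s}$. This cancels the margin $\Delta^2$ when $s\asymp\rho^2L$. With $q$ outliers, the adversary can make two locations at distance $\rho\sigma$ equally plausible for $\rho^2\asymp\log(1/\delta)$. The next theorem shows that no estimator escapes such an attack.

\begin{theorem}\label{thm:lower}
For every $\delta_0<1$ there is $c>0$ such that the following holds. Suppose that $\delta\le\delta_0$ and $\snr^2\ge\max\{1,\log(1/\delta)\}$. Then $n\ell^*\ge s/8$ for every integer
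\[
1\le s\le c\min\{L\log(1/\delta),\ \sqrt\delta\,m\}.
\]
This remains true if the errors are known to be $\calN(0,\sigma^2I_d)$.
\end{theorem}

For example, let $k=2$, $\alpha=\delta=1/2$ and $d=n\to\infty$. For any fixed $\snr\ge1$ we get $\ell^*\gtrsim\snr^{-4}$, whereas the error without outliers is exponentially small in $\snr^2$.

\section{Methodology}\label{sec:method}

\noindent\textbf{Notation:} $\|\cdot\|$ is the Euclidean norm, and $\Phi$ is the standard normal distribution function. We write $\bar Y_S$ and $\bar w_S$ for averages over a set $S$.

When $q$ is close to $m$, the outliers can imitate a cluster, and there may be no way to tell the imitation from the original. Algorithm~\ref{algo} therefore keeps up to $k+1$ centers and allows two of them to share a label. It has an exhaustive version (E) and a polynomial-time version (P). Given a confidence parameter $x\ge1$, put
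\begin{equation}\label{eq:xi}
\xi^2=x+\frac{kd}{\delta m}+\begin{cases}\log(1/\alpha)&\text{for (E)},\\ 1/\alpha&\text{for (P)},\end{cases}
\end{equation}
and
\[
R=C_0\sigma\xi,\qquad r_0=2\sigma\sqrt{2\log(1/\delta)}+16R,\qquad \kappa=C_1\sigma^2(n+d+x).
\]
Here $C_1$, and then $C_0$, are sufficiently large absolute constants. The two versions differ only in their candidate centers.

\smallskip\noindent\textbf{Candidates (E).} Call $B\subseteq[N]$ \emph{compact} if $|B|=m$ and $\|\bar Y_A-\bar Y_B\|\le2R$ for every $A\subseteq B$ with $|A|\ge m/(4k)$. The candidates are the means of the compact sets.

\smallskip\noindent\textbf{Candidates (P).} Start with weights $\omega_i=1$, $i\in[N]$. Let $\lambda_1\ge\lambda_2\ge\cdots$ and $v_1,v_2,\dots$ be the eigenvalues and unit eigenvectors of $\sum_i\omega_iY_iY_i^\top$. While $\lambda_{8k}>8\kappa$, set
\[
\tau_i=\sum_{j\le8k}\frac{\ip{Y_i}{v_j}^2}{\lambda_j},\qquad
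\omega_i\leftarrow\omega_i\Big(1-\frac{\tau_i}{\max_{l:\,\omega_l>0}\tau_l}\Big),
\]
and recompute the eigenpairs. Every pass sets a new weight to zero, so there are at most $N$ passes. Let $P$ be the projection on the final $v_1,\dots,v_{8k}$; if $d<8k$, simply take $P=I_d$. The candidates are the points $PY_i$ that have at least $0.9m$ projected data points within distance $2R$.

\begin{algorithm}[t]
\caption{The list-and-merge algorithm}\label{algo}
\textbf{Input}: The data, the parameters $n,k,\alpha,\delta,\sigma,\Delta$ of the class, and $x\ge1$.
\begin{algorithmic}[1]
\State \textbf{Listing step}: Choose a maximal list of candidates with mutual distances greater than $6R$. Give its elements distinct labels.
\State \textbf{Merging step}: If the list has $k+1$ elements, do one of the following.
\Statex (a) If all their distances exceed $r_0$, delete the element whose Voronoi cell contains the fewest data points.
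\Statex (b) Otherwise give the closest pair a common label. Delete a member of the pair if its distance to some element outside the pair is less than $\Delta-14R$.
\State \textbf{Labeling step}: Give each $Y_i$ the label of a nearest remaining element.
\end{algorithmic}
\end{algorithm}

\section{Main results}\label{sec:results}

\subsection{Mislabeling guarantees without initialization}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that the following holds for both versions of Algorithm~\ref{algo}, with $\xi$ as in \eqref{eq:xi}. Suppose that
\[
\snr\ge\sqrt{2\log(1/\delta)}+C\xi .
\]
Then, with probability at least $1-e^{-x}$, for every choice of the outliers and every $\eta\in[C\xi/\snr,1]$,
\begin{equation}\label{eq:upper}
\ell(\hat z,z)\le\exp\Big\{-(1-\eta)\frac{\snr^2}{2}\Big\}+\frac{k^2}{n}\floor{\frac{CL\,(\xi^2+\log(1/\delta))}{\eta^2}}.
\end{equation}
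\end{theorem}

\begin{remark}[Comparison with \cite{JYK}]
The hypothesis of \cite[Theorem 2]{JYK} is that $K=\snr\sqrt{\alpha\delta/d}$ is large. Take version (P) with $x=\snr$. Then $\xi^2+\log(1/\delta)=O(\snr^2/K)$, so we may take $\eta\asymp K^{-1/2}$. The argument of the floor is $O(K^{-2})$, and the second term of \eqref{eq:upper} vanishes. This gives the mislabeling bound of \cite{JYK} with probability $1-e^{-\snr}$, without an initialization and without the condition $n\alpha\gtrsim\log n$.
\end{remark}

\subsection{The minimax rate in all dimensions}

Define $\Psi=\min\{L(1+d/n),\sqrt{nL},n\}$, so that for $\snr\ge1$
\[
\Psi\asymp\begin{cases}
d/\snr^4,& d\le n,\\
d^2/(n\,\snr^4),& n\le d\le n\,\snr^{4/3},\\
\sqrt{nd}/\snr^2,& n\,\snr^{4/3}\le d\le n\,\snr^4,\\
n,& d\ge n\,\snr^4.
\end{cases}
\]

\begin{theorem}\label{thm:minimax}
Fix $k\ge2$, $\alpha\in(0,1/k]$ and $\delta,\eta\in(0,1)$. There are $c,C>0$, depending only on these, such that for all $n\ge C$, $\snr\ge C$ and $d\ge1$,
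\begin{equation}\label{eq:minimax}
\max\Big\{\big\lfloor ne^{-(1+\eta)\snr^2/2}\big\rfloor,\ c\,\Psi\indc{L\ge C}\Big\}
\le n\ell^*\le ne^{-(1-\eta)\snr^2/2}+C\,\Psi\indc{L\ge c}.
\end{equation}
The lower bound holds even if the errors are known to be $\calN(0,\sigma^2I_d)$. Version (P) of Algorithm~\ref{algo} attains the upper bound when $d\le n$, and also when $d\le n\,\snr^{4/3}$ and $L\ge c$.
\end{theorem}

\begin{remark}[Exact recovery]
By \eqref{eq:minimax}, all inliers can be labeled correctly if $\snr^2>\max\{2\log n/(1-\eta),\sqrt{d/c}\}$. They cannot if $\snr^2\le\max\{2\log n/(1+\eta),\sqrt{d/C}\}$. For two equal Gaussian clusters with $d=n$, the outliers thus raise the threshold for $\snr^2$ from about $2\log n$ \cite{Nd22} to the order $\sqrt n$. When $d\gg n$ the transition is abrupt: as $L$ passes from $c$ to $C$, the number of errors jumps from zero to the order $\min\{d/n,\sqrt n\}$.
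\end{remark}

\subsection{Optimal dependence on the number of outliers}

\begin{theorem}\label{thm:delta}
\emph{(i)} Suppose that $k\ge3$ or $\alpha=1/2$. If $4\le\snr^2\le2\log\frac{1-\delta}{\delta}$, then $\ell^*\ge\alpha/4$ in every dimension.

\emph{(ii)} Fix $k,\alpha$ and $\eta\in(0,1)$. There are $c,C>0$, not depending on $\delta$, with the following property. If $\delta\le1/2$, $n\ge C$, $d\le\delta n$ and $\snr\ge\sqrt{2\log(1/\delta)}+C$, then \eqref{eq:minimax} holds with both $\Psi$ and $L$ replaced by $L\log(1/\delta)$. Version (P) attains the upper bound.
\end{theorem}

Thus the smallest tolerable gap $\delta$ is $e^{-(1+o(1))\snr^2/2}$, the same as the outlier-free mislabeling rate.

\begin{remark}[Scope]
Unlike the iteration in \cite{JYK}, our estimators take the parameters of the class as input, and version (P) does not run in nearly linear time. In the cases of Theorem~\ref{thm:minimax} that (P) does not cover, we use an exhaustive search. We do not determine the sharp dependence of the dimension term on $k$ and $\alpha$, nor the rate when $q=o(m)$.
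\end{remark}

\section{Proof sketch of the main results}\label{sec:sketch}

\subsection{Upper bounds}
Every candidate is supported by nearly $m$ points. Since there are fewer than $m$ outliers, they can support only one location away from the true centroids. If that location is far from all the centroids, it has the smallest Voronoi cell and is deleted. Otherwise it is merged with a neighbor. A group of $s$ mislabeled points then has a large average noise in a direction close to that of some $\theta_h-\theta_g$. Lemma~\ref{lmm:avg} bounds such averages by a sum of two terms, which lead to the two terms of \eqref{eq:upper}.

For very large $d$ the centroids cannot be located. We consider instead all partial labelings that explain the inner products between distinct points. Any two of them disagree on $O(L)$ of the points that both treat as inliers. A greedy union of $O(\sqrt{n/L})$ of them covers all but $O(\sqrt{nL})$ true inliers, and so makes $O(\sqrt{nL})$ errors.

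\subsection{Lower bounds}
We couple several uncontaminated samples, called \emph{worlds}, so that their union has at most $n+q$ points. The adversary can produce this union from any one of them. Two worlds suffice for Theorem~\ref{thm:lower}, and three for Theorem~\ref{thm:delta}(i). Since two explanations disagree on only $O(L)$ points, Theorem~\ref{thm:minimax} needs $M$ worlds, each pair of which disagrees on its own block of about $L$ points. This forces about $ML$ errors. The outlier budget requires $M^2L\lesssim n$, and realizing all the worlds in $\reals^d$ requires $Mn\lesssim d$. These two constraints give the middle regimes of $\Psi$.

\appendices

\medskip
In all the proofs we scale so that $\sigma=1$ and write $a=\snr=\Delta/2$. Lemmas~\ref{lmm:avg}--\ref{lmm:worlds} are proved in Appendix~\ref{app:tech}.

\section{Proof of Theorem~\ref{thm:lower}}

We construct two worlds $A$ and $B$ and apply Lemma~\ref{lmm:worlds}(ii). In both, cluster 1 has centroid $0$ and $n-(k-1)m$ points, and every other cluster has $m$ points. Clusters $3,\dots,k$ are shared and far away. Put
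\[
\tau^2=\frac{4\Delta^2}{d},\qquad v_j=\frac{\tau^2}{1+j\tau^2},\qquad
\rho^2=sd\tau^4=\frac{256s}{L},\qquad b=\big\lceil e^{10(\rho^2+1)}\big\rceil .
\]
The hypotheses give $\rho^2\le256c\log(1/\delta)$, $d\ge1/c$ and $\delta^{1/4}m\ge1/c$. For $c$ small in terms of $\delta_0$ they also give
\begin{equation}\label{eq:small}
s\tau^2\le1,\qquad sb\le2e^{10}c\,\delta^{1/4}m,\qquad 2\Phi(-5\rho)\ge\delta^{1/4}.
\end{equation}
The last inequality uses $2\Phi(-t)\ge e^{-t-t^2/2}$ for $t\ge0$.

\emph{The disputed points.} We generate $X_1,\dots,X_s$ with the law of a sample from $\calN(\theta,I_d)$, where $\theta\sim\calN(0,\tau^2I_d)$. Write $\Sigma_j=X_1+\dots+X_j$. Given $X_1,\dots,X_j$, the posterior of $\theta$ is $\calN(v_j\Sigma_j,v_jI_d)$, and $X_{j+1}$ has law $Q_j=\calN(v_j\Sigma_j,(1+v_j)I_d)$. Let $P_0=\calN(0,I_d)$. Since $\EE\|v_j\Sigma_j\|^2=d(\tau^2-v_j)\le jd\tau^4$, we have
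\[
\EE\,\mathrm{KL}(Q_j\|P_0)\le\tfrac12jd\tau^4+\tfrac14d\tau^4\le\rho^2,\qquad 0\le j<s.
\]
The inequality $\EE_Q\log_+(dQ/dP)\le\mathrm{KL}(Q\|P)+1$ and Markov's inequality give $\EE\,Q_j(dQ_j/dP_0\le b)\ge0.9$.

To generate $X_{j+1}$, draw a new batch of $b$ independent points from $P_0$. Mark each independently with probability $\min\{1,b^{-1}dQ_j/dP_0\}$, and let $X_{j+1}$ be the first marked point. The resulting sub-probability measure is at most $b\min\{P_0,Q_j/b\}\le Q_j$. If no point is marked, we can therefore draw $X_{j+1}$ from the normalized remainder, and its law is exactly $Q_j$.

With $\beta=\int\min\{bP_0,Q_j\}\le1$, some point is marked with probability at least $1-e^{-\beta}\ge(1-e^{-1})\beta$. Also $\EE\beta\ge0.9$. The number $H\le s$ of the $X_j$ that belong to a batch thus has $\EE H\ge0.56s$, so $\PP[H\ge s/4]\ge0.4$.

\emph{The worlds.} Draw $\theta^A\sim\calN(0,v_sI_d)$ independently and set $\theta^B=\theta^A+v_s\Sigma_s$. Given $\theta^B$, the $X_j$ are independent $\calN(\theta^B,I_d)$.
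\begin{itemize}
\item In world $A$, cluster 1 consists of the $sb$ batch points and further independent points from $P_0$. Cluster 2 consists of $m$ points from $\calN(\theta^A,I_d)$.
\item In world $B$, cluster 1 is obtained by replacing the batch points with fresh ones. Cluster 2 consists of $X_1,\dots,X_s$ and $m-s$ points from $\calN(\theta^B,I_d)$. These last points are maximally coupled, pair by pair, with points of cluster 2 in world $A$.
\end{itemize}
Given its centroids, each world follows \eqref{eq:model} with standard Gaussian errors.

Since $v_s\ge2\Delta^2/d$ and $d$ is large, both worlds are $\Delta$-separated with probability at least $0.98$. With probability at least $0.99$ we have $\|\theta^A-\theta^B\|\le10\rho$. In that case each coupled pair coincides with probability at least $\delta^{1/4}$. Recall \eqref{eq:small} and $\delta\le\delta_0^{3/4}\delta^{1/4}$. For small $c$, Chebyshev's inequality shows that the number $F$ of coincidences is then at least $\delta m+sb$ with probability at least $0.99$. The union of the two samples then has at most $n+sb+m-F\le n+q$ points.

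With probability at least $0.3$, all these events hold together with $H\ge s/4$. Then $H$ shared points have label 1 in $A$ and label 2 in $B$, and at least $m-sb\ge s$ have label 1 in both. Lemma~\ref{lmm:worlds}(ii) gives $n\ell^*\ge s/8$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:upper}}

Work on the event of Lemma~\ref{lmm:avg} with $b=(r_0+14R)/a$. Since $k\le1/\alpha$, for large $C_0$ every set $S$ of inliers satisfies
\begin{align}
\|\bar w_S\|&\le R &&\text{if }|S|\ge m/(4k),\label{eq:res1}\\
\|\bar w_S\|&\le\sqrt{2\log(1/\delta)}+R &&\text{if }|S|\ge\delta m/(2k).\label{eq:res2}
\end{align}
For version (P), apply also Lemma~\ref{lmm:proj} with $(r,D)=(n,1)$ and $(r,D)=(\lceil m/10\rceil,8k)$. The first application shows that the $n\times d$ noise matrix $W$ has $\|W\|_{\rm op}^2\le\kappa$. The second shows that
\begin{equation}\label{eq:res3}
\#\{i\le n:\|Pw_i\|>R/2\}<m/10\quad\text{for every projection $P$ of rank at most $8k$}.
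\end{equation}
These events have joint probability at least $1-e^{-x}$, and the rest of the proof is deterministic. We take $C$ so large that $\Delta-14R>r_0$.

\begin{lemma}\label{lmm:list}
The list has at most $k+1$ elements. It contains distinct $c_1,\dots,c_k$ with $\|c_g-\theta_g\|\le7R$.
\end{lemma}

\begin{proof}
Call a candidate \emph{spurious} if it is farther than $3R$ from every centroid. It suffices to show that each centroid is within $R$ of a candidate, and that any two spurious candidates are within $4R$ of each other. Indeed, the list then has at most one spurious element and at most one element within $3R$ of each centroid. Its maximality gives the $c_g$, which are distinct because $\Delta>14R$.

\emph{Version (E).} By \eqref{eq:res1}, every $m$-subset of $T_g^*$ is compact and has its mean within $R$ of $\theta_g$. A compact set with at least $m/4$ inliers has at least $m/(4k)$ in one cluster, so its mean is not spurious. Two compact sets with spurious means therefore contain more than $3m/4$ outliers each. As $q<m$, they share more than $m/2$ points. Both means are within $2R$ of the mean of the intersection.

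\emph{Version (P).} In a pass of the filter, $\sum_i\omega_i\tau_i=8k$. The inliers contribute $\|Z\|_F^2$ to this sum, where $Z$ is the $n\times8k$ matrix with entries $\sqrt{\omega_i/\lambda_j}\,\ip{Y_i}{v_j}$. We have $\|Z\|_{\rm op}\le1$. Moreover $Z$ is a matrix of rank at most $k$ plus a matrix of squared operator norm at most $\kappa/\lambda_{8k}\le1/8$. Weyl's inequality gives $\|Z\|_F^2\le k+8k/8=2k$. So the inliers lose at most one third as much weight as the outliers, and at most $q/3$ in total. Every cluster keeps weight at least $2m/3$.

At termination, for a unit vector $u$ with $Pu=0$,
\[
\sqrt{2m/3}\,|\ip{\theta_g}{u}|\le\Big(\sum_i\omega_i\ip{Y_i}{u}^2\Big)^{1/2}+\|W\|_{\rm op}\le\sqrt{8\kappa}+\sqrt\kappa .
\]
Thus $\|\theta_g-P\theta_g\|^2\le24\kappa/m\le R^2/4$. Call an inlier \emph{good} if $\|PY_i-\theta_{z_i}\|\le R$. By \eqref{eq:res3}, fewer than $m/10$ inliers are not good. Hence every good inlier yields a candidate. The ball of radius $2R$ around a spurious candidate contains no projected good inlier, so it contains at least $0.8m$ projected outliers. Two such balls must intersect.
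\end{proof}

We use the following observation twice. Suppose that $i\in T_g^*$ and that $Y_i$ is at least as close to another list element $c'$ as to $c_g$. Then
\begin{equation}\label{eq:margin}
\ip{w_i}{u}\ge\tfrac12\|c'-c_g\|-7R,\qquad\text{where }u=\frac{c'-c_g}{\|c'-c_g\|}.
\end{equation}

\emph{The merging step.} Suppose that the list has an extra element $c_0$. In case (a), the right side of \eqref{eq:margin} exceeds $\sqrt{2\log(1/\delta)}+R$. By \eqref{eq:res2}, fewer than $\delta m/(2k)$ points satisfy \eqref{eq:margin} for each pair $(g,c')$. The cell of each $c_g$, $g\ge1$, then has more than $m-\delta m/2$ points. The cell of $c_0$ has fewer than $q+\delta m/2=m-\delta m/2$. So $c_0$ is deleted.

In case (b), we have $\|c_g-c_h\|\ge\Delta-14R>r_0$ for distinct $g,h\ge1$. Hence the closest pair is $\{c_0,c_h\}$ for some $h$, and $c_h$ is not deleted.

Name the labels so that $c_g$ has label $g$. In all cases $c_1,\dots,c_k$ remain, and every remaining element $c'$ with label $h$ satisfies
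\begin{equation}\label{eq:remain}
\|c'-\theta_h\|\le r_0+7R,\qquad \|c'-c_g\|\ge\Delta-14R\quad\text{for all }g\ne h.
\end{equation}

\emph{The labeling step.} Fix $g$ and a remaining $c'$ with label $h\ne g$. There are at most $k^2$ such pairs. Suppose that $s\ge1$ points of $T_g^*$ are assigned to $c'$. By \eqref{eq:remain}, the vector $u$ in \eqref{eq:margin} is within $2(r_0+14R)/\Delta=b$ of $(\theta_h-\theta_g)/\|\theta_h-\theta_g\|$. Averaging \eqref{eq:margin} over these points and applying Lemma~\ref{lmm:avg}, we get
\[
a-14R\le\phi(s)+b\sqrt{d/s}.
\]
If $b\sqrt{d/s}\ge\eta a/4$, then $s\le16b^2d/(\eta a)^2\le CL(\xi^2+\log(1/\delta))/\eta^2$.

Otherwise, since $14R\le\eta a/8$, we have $\phi(s)^2\ge(1-3\eta/4)a^2$. This gives
\[
\frac{k^2s}{n}\le4k^4e^{x+1}e^{-(1-3\eta/4)a^2/2}\le e^{-(1-\eta)a^2/2},
\]
where the last step uses $\eta a^2\ge C^2\xi^2$. Summing the integers $s$ over all pairs proves \eqref{eq:upper}. \hfill$\square$

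\section{Proof of Theorem~\ref{thm:minimax}}

Constants in this appendix may depend on $k,\alpha,\delta,\eta$. Note that $m$, $q$ and $\delta m$ are all of order $n$.

\subsection{Upper bound}

Suppose first that $d\le na^{4/3}$. Apply Theorem~\ref{thm:upper} to version (P) with $x=5$. Since $\xi^2\le C(1+d/n)\le2Ca^{4/3}$, its conditions hold for large $a$. The second term of \eqref{eq:upper} contributes at most $k^2\floor{CL(1+d/n)}$ errors, and $L(1+d/n)\le2\Psi$ in this range. The term vanishes if $d\le n$ and $L<c$.

In the remaining cases $d>n$, and either $L<c$ or $\Psi=\min\{\sqrt{nL},n\}$. They follow from the trivial bound $n\ell^*\le n$ and the next lemma.

\begin{lemma}\label{lmm:high}
There are $c',C'>0$ such that $n\ell^*\le2k\sqrt{2n\floor{C'L}}$ whenever $d\ge n\ge C'$ and $L\le c'n$.
\end{lemma}

\begin{proof}
An \emph{explanation} is a family $T=(T_1,\dots,T_k)$ of disjoint subsets of $[N]$, each of size at least $m$ and of total size $n$, with the following property. There are $\Delta$-separated $\vartheta_1,\dots,\vartheta_k$ whose residuals $\zeta_i=Y_i-\vartheta_g$, $i\in T_g$, satisfy
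\begin{equation}\label{eq:expl}
|\ip{\bar\zeta_A}{\vartheta_g-\vartheta_h}|\le C_2\Big(\frac d{|A|}\Big)^{1/4}\|\vartheta_g-\vartheta_h\|,\qquad
|\ip{\bar\zeta_A}{\bar\zeta_B}|\le6\sqrt{\frac{nd}{|A||B|}}
\end{equation}
for all $g,h$ and all disjoint nonempty $A,B\subseteq\bigcup_gT_g$. An explanation omits at most $q$ points.

\emph{Step 1: the true clusters form an explanation with probability at least $0.99$.} The first inequality follows from Lemma~\ref{lmm:avg} with $b=0$ and $x=5$, because $\phi(s)^2\le C_2^2\sqrt{n/s}$ for a suitable $C_2$. For the second, $X=\sqrt{|A|}\,\bar w_A$ and $X'=\sqrt{|B|}\,\bar w_B$ are independent sub-Gaussian vectors with parameter 1. Outside an event of probability $3e^{-2n}$, we have $\|X\|\le\sqrt d+2\sqrt n\le3\sqrt d$ by \eqref{eq:local}, and $|\ip{X}{X'}|\le2\sqrt n\|X\|$. A union bound over at most $3^n$ pairs $(A,B)$ completes the step.

\emph{Step 2: a statistic that does not involve the centroids.} Let $r=\floor{\delta m/(2k)}$ and $s=\floor{C'L}+1$. For small $c'$ we have $s\le r$. Take disjoint sets $A_j\subseteq T_{g_j}$, $j=1,\dots,4$, with $|A_1|\ge s$ and $|A_2|,|A_3|,|A_4|\ge r$. Put
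\[
D=\ip{\bar Y_{A_1}-\bar Y_{A_2}}{\bar Y_{A_3}-\bar Y_{A_4}},\qquad u=\vartheta_{g_1}-\vartheta_{g_2},\qquad v=\vartheta_{g_3}-\vartheta_{g_4}.
\]
Since $\sqrt{d/s}\le a^2/\sqrt{C'}$, for large $C'$ the bounds \eqref{eq:expl} give
\begin{equation}\label{eq:four}
|D-\ip uv|\le2C_2\Big(\frac ds\Big)^{1/4}(\|u\|+\|v\|)+24\sqrt{\frac{nd}{rs}}\le\frac{\|u\|^2+\|v\|^2+\Delta^2}{10}.
\end{equation}

\emph{Step 3: any two explanations $T,T'$ nearly agree.} At least $\delta m$ points of $T_g$ are covered by $T'$, so $|T_g\cap T'_{\pi(g)}|\ge2r$ for some $\pi(g)$. Suppose that $\pi(g)=\pi(h)$ with $g\ne h$. Choose $A_1,A_3$ in $T_g\cap T'_{\pi(g)}$ and $A_2,A_4$ in $T_h\cap T'_{\pi(g)}$. Then \eqref{eq:four} gives $D\ge0.7\Delta^2$ for $T$ and $D\le0.1\Delta^2$ for $T'$, a contradiction. So $\pi$ is a permutation, and we relabel $T'$ to make it the identity.

Suppose next that $|T_g\cap T_h'|\ge s$ with $g\ne h$. Let $v=\vartheta_h-\vartheta_g$ and $v'=\vartheta'_h-\vartheta'_g$. Exchanging $(T,g)$ with $(T',h)$ if necessary, assume $\|v'\|\ge\|v\|$. Take $A_1=T_g\cap T'_h$, $A_3=T_h\cap T_h'$ and $A_2,A_4\subseteq T_g\cap T'_g$. Now \eqref{eq:four} gives $D\le0.2\|v\|^2$ for $T$ and $D\ge0.7\|v'\|^2$ for $T'$, again a contradiction.

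Call a point a \emph{conflict} if both explanations cover it and give it different labels. We have shown that, after a permutation, there are at most $K=k^2\floor{C'L}$ conflicts.

\emph{Step 4: the permutations are compatible.} Fix one explanation $T^0$, and relabel every other one so that it has at most $K$ conflicts with $T^0$. Suppose that the permutation of Step 3 for some pair $T,T'$ is now not the identity. Then it moves two labels $g,h$. All but $2q+2K$ points of $T^0_g\cup T^0_h$ keep their $T^0$ label in both $T$ and $T'$, and these points are conflicts under that permutation. Thus $2\delta m\le3K$, which is false for small $c'$. So any two explanations have at most $K$ conflicts with their present labels.

\emph{Step 5: the estimator.} Start with all points unlabeled. While some explanation covers more than $\sqrt{NK}$ unlabeled points, give those points its labels. Label the rest arbitrarily. If $K=0$, every inlier is labeled correctly. Otherwise there are at most $\sqrt{N/K}$ rounds, each of which mislabels at most $K$ inliers, and at most $\sqrt{NK}$ inliers remain at the end. The total is at most $2\sqrt{NK}$, and $N\le2n$.
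\end{proof}

\subsection{The exponential lower bound}\label{app:exp}

Use two Gaussian worlds with the same centroids and cluster sizes, where $\|\theta_1-\theta_2\|=\Delta$. Let $s=\floor{q/2}$. Maximally couple $s$ points of cluster 1 in the first world with $s$ points of cluster 2 in the second. Give the first world $s$ unshared points in cluster 2, and the second $s$ unshared points in cluster 1. Share all other points.

The union has at most $n+2s\le n+q$ points, and at least $m-s\ge s$ of them have label 1 in both worlds. The number of coupled pairs that coincide is $\Binom(s,2\Phi(-a))$. It is at least $\floor{2s\Phi(-a)}$ with probability at least $1/2$. For large $a$, Lemma~\ref{lmm:worlds}(ii) gives
\[
n\ell^*\ge\tfrac12\floor{2s\Phi(-a)}\ge\big\lfloor ne^{-(1+\eta)a^2/2}\big\rfloor .
\]

\subsection{The lower bound $c\Psi$}

Assume that $L\ge C$. For a small constant $c_0$, put
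\[
\gamma=\frac q{32n},\qquad s=\floor{\frac{\gamma^2L}8}\ge1,\qquad M=\floor{c_0\min\Big\{\frac dn,\sqrt{\frac ns}\Big\}}.
\]
If $M<100$, then $\Psi\le C\min\{L,n\}$ and Theorem~\ref{thm:lower} suffices. So assume $M\ge100$. Then $Ms\asymp\Psi$, and
\begin{equation}\label{eq:M}
Mn\le c_0d,\qquad M^2s\le c_0^2n,\qquad M^3\le d/s\le Ca^4,\qquad sa^2\le d/a^2.
\end{equation}
Below, an event is \emph{likely} if its probability is at least $0.99$ once $c_0$ is small and $n,a$ are large. We use the fact that the least singular value of a standard Gaussian $d'\times r$ matrix, $r\le d'$, is at least $\sqrt{d'}-\sqrt r-y$ with probability at least $1-e^{-y^2/2}$ \cite{DS01}.

Fix $\theta$ with $\|\theta\|=a$. We construct worlds $t\in[M]$ in which two clusters, labeled $+$ and $-$, have fixed sizes $n_\pm\ge m$ and centroids that are a rotation of $\pm\theta$. The other clusters are shared, independent of the construction, and far from the origin. Each \emph{edge} $e=\{t,t'\}$, $t<t'$, will carry a block of $s$ points, with label $\varsigma_e^t=+1$ in world $t$ and $\varsigma_e^{t'}=-1$ in world $t'$. The remaining points of the two clusters are called \emph{anchors}.

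\emph{Step 1: anchors.} Let $J$ be the disjoint union of sets $J_\pm$ of sizes $n_\pm+\floor{q/8}$. Draw a \emph{pool} $(X_j)_{j\in J}$ independently from $\calN(\theta,I_d)$ conditioned on $|\ip{X_j-\theta}{\theta}|\le a^2$. Independently, form sets $A_1,\dots,A_M\subseteq J$ by including each $j$ in each $A_t$ independently with probability $1-\gamma$.

World $t$ fills each anchor position of cluster $\pm$ as follows. With probability $2\Phi(-a)$ it draws a private vector from the complementary conditional law. Otherwise it takes the next unused $X_j$ with $j\in A_t\cap J_\pm$, or a private vector of the same law if none is left. It then multiplies the vector by $\pm1$. The anchors of one world are thus independent $\calN(\pm\theta,I_d)$.

By Hoeffding's inequality, it is likely that $|A_t\cap J_\pm|\ge n_\pm$ for all $t$. By \eqref{eq:M}, $M\Phi(-a)\to0$ as $a\to\infty$. Hence it is likely that there are at most $q/4$ private vectors in total.

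Let $G$ be the Gram matrix of the pool. The projections of the $X_j$ on $\theta^\perp$ are standard Gaussian, so $G\succeq\frac d2I$ is likely. We next construct vectors $U_e^t$, for $t\in e$, such that
\begin{equation}\label{eq:U}
\text{given the pool and $A_t$, the $U_e^t$, $e\ni t$, are independent $\calN(\varsigma_e^t\sqrt s\,\theta,I_d)$.}
\end{equation}
If $G\not\succeq\frac d2I$, draw them all independently. In Steps 2--4 we condition on a pool with $G\succeq\frac d2I$.

\emph{Step 2: matching the inner products with the anchors.} Let $\mu_j=\sqrt{2s/d}\,\ip{\theta}{X_j}$, so that $|\mu_j|\le\sqrt{8s/L}\le\gamma$. Write $\varphi_\mu$ for the density of $\calN(\mu,1)$. Since $\int\min\{\varphi_{\mu_j},\varphi_{-\mu_j}\}\ge1-\gamma$, there are densities $f_j,f_j^+,f_j^-$ with
\[
\varphi_{\pm\mu_j}=(1-\gamma)f_j+\gamma f_j^\pm .
\]
Given all the sets $A_t$, draw independent variables $y_{ej}$ for every edge $e$ and $j\in J$:
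\begin{itemize}
\item from $f_j$, if $j\in A_t$ for both endpoints $t$ of $e$;
\item from $f_j^{\varsigma_e^t}$, if $j\in A_t$ for exactly one endpoint $t$;
\item as $y_{ej}=0$ otherwise.
\end{itemize}
Different edges at $t$ have different second endpoints. Hence, given only the pool and $A_t$, the variables $y_{ej}$ with $e\ni t$ and $j\in A_t$ are independent $\calN(\varsigma_e^t\mu_j,1)$. Put
\[
h_e=h_e'+\sqrt{d/2}\;y_e\in\reals^J,\qquad h'_e\sim\calN(0,G-\tfrac d2I)\text{ independently}.
\]
Given the pool and $A_t$, the vector $(h_{ej})_{j\in A_t}$ has the law of $(\ip{U}{X_j})_{j\in A_t}$ for $U\sim\calN(\varsigma_e^t\sqrt s\,\theta,I_d)$. Let $V$ be the span of $\theta$ and the pool. Independently over $(e,t)$, draw the component of $U_e^t$ in $V$ from the conditional law of that component of $U$ given these inner products. Thus
\begin{equation}\label{eq:inner}
\ip{U_e^t}{X_j}=h_{ej}\qquad\text{for }j\in A_t.
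\end{equation}

\emph{Step 3: matching the norms.} The squared norms of the $V$-components of $U_e^t$ and $U_e^{t'}$ have the same noncentral chi-square law, of variance $2(|J|+1)+4sa^2$. Their difference $Z_e$ therefore has $\EE|Z_e|\le C\sqrt{n+sa^2}$.

The $\chi^2_{d-|J|-1}$ density is unimodal and at most $C/\sqrt d$. So it is within $C|z|/\sqrt d$ of its shift by $z$ in total variation. Given everything so far, and independently over edges, draw the squared norms of the two $V^\perp$-components from this law, coupled so as to maximize the probability that $\|U_e^t\|=\|U_e^{t'}\|$. Give these components independent uniform directions. Now \eqref{eq:U} holds. By \eqref{eq:M}, the two norms differ with probability at most $C\sqrt{c_0+a^{-2}}\le0.01$.

Let $p_e$ be the vector in the span of the pool with $\ip{p_e}{X_j}=h_{ej}$ for all $j\in J$. Since $\EE y_{ej}^2\le2(1+\mu_j^2)\le4$,
\[
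\EE\|p_e\|^2=\EE\,h_e^\top G^{-1}h_e\le2|J|+2\,\EE\|y_e\|^2\le10|J|.
\]
Call $e$ \emph{good} if $\|U_e^t\|=\|U_e^{t'}\|$ and $\|p_e\|^2\le1000|J|$. Each edge is good with probability at least $0.98$. By Markov's inequality, at least $90\%$ of the edges are good with probability at least $0.8$.

\emph{Step 4: a common realization.} By \eqref{eq:M} and \eqref{eq:U}, it is likely that for all $t$ we have $\Gram(U_e^t:e\ni t)\succeq0.9dI$ and $\max_{e\ni t}\|U_e^t\|^2\le1.1d$. On this event define a matrix indexed by the good edges at $t$:
\[
\Gamma_t=\Gram(U^t_e)-\Gram(p_e)-\tfrac12\,\mathrm{diag}\big(\|U_e^t\|^2-\|p_e\|^2\big).
\]
The trace of $\Gram(p_e)$ is at most $1000M|J|\le0.3d$. Hence $\Gamma_t\succeq(0.9-0.3-0.55)dI\succeq0$.

Pad each $\Gamma_t$ with zeros and let $\Gamma=\sum_t\Gamma_t$, indexed by all good edges. This matrix is positive semidefinite and has order at most $M^2\le d-|J|$. So it is the Gram matrix of vectors $p_e'$ orthogonal to the pool. Put $U_e=p_e+p'_e$.

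Every edge has two endpoints, and two distinct edges share at most one. It follows that $\ip{U_e}{U_f}=\ip{U_e^t}{U_f^t}$ for all good $e,f\ni t$, including $e=f$. By \eqref{eq:inner}, also $\ip{U_e}{X_j}=\ip{U_e^t}{X_j}$ for $j\in A_t$. Families with equal Gram matrices differ by an orthogonal map. Thus there is an orthogonal $O_t$ with
\[
O_tX_j=X_j\quad(j\in A_t),\qquad O_tU_e^t=U_e\quad(e\ni t\text{ good}).
\]
If one of the events used here fails, set $O_t=I_d$.

\emph{Step 5: the worlds.} Draw an independent uniformly distributed orthogonal matrix $O$, and independent vectors $g_{e,2},\dots,g_{e,s}\sim\calN(0,I_d)$ for each edge. Fix an orthogonal $s\times s$ matrix $H$ whose first column has all entries $s^{-1/2}$. World $t$ consists of the images of its anchors under $OO_t$ and, for each $e\ni t$, the block
\[
s^{-1/2}\,OO_tU_e^t+\sum_{l=2}^sH_{il}\,g_{e,l},\qquad i=1,\dots,s.
\]
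For each $t$, the matrix $OO_t$ is uniform and independent of everything in Steps 1--4. By \eqref{eq:U}, given $OO_t$, world $t$ follows \eqref{eq:model} exactly, with centroids $\pm OO_t\theta$ and standard Gaussian errors.

\emph{Step 6: counting errors.} Let $\calG$ be the event that the likely events above hold and at least $90\%$ of the edges are good. Then $\PP[\calG]\ge0.7$. On $\calG$, a pool vector has the same image in all worlds that use it, and the block of a good edge is the same in both of its worlds. The union of the samples has at most $n+q/4+q/4+M^2s\le n+q$ points. In particular, for each of the labels $\pm$, any two worlds share at least $m-q-s$ points that have this label in both.

Suppose that some labeling makes fewer than $Ms/100$ errors in each of at least $M/2$ worlds. Since $Ms/50<\delta m-s$, the optimal permutations of these worlds agree on $\pm$. Every good edge between two of them therefore contributes at least $s$ to their total number of errors. As $M\ge100$, they span at least $0.24\binom M2$ edges, of which at least $0.14\binom M2$ are good. This gives $0.14\binom M2s\le M^2s/100$, which is false. Lemma~\ref{lmm:worlds}(i), with $f=1/2$, now yields $n\ell^*\ge Ms/100\ge c\Psi$. \hfill$\square$

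\section{Proof of Theorem~\ref{thm:delta}}

(i) We work on a line. Put $p=1/(1+e^{a^2/2})$, so that $\delta\le p\le1/8$. For $\varepsilon\sim\mathrm{Bernoulli}(p)$, the Kearns--Saul inequality \cite{KS98,BK13} states that
\[
\EE e^{\lambda(\varepsilon-p)}\le\exp\Big\{\frac{(1-2p)\lambda^2}{4\log((1-p)/p)}\Big\},\qquad\lambda\in\reals.
\]
Hence $\pm a(\varepsilon-p)$ is an admissible error. For $|u-v|=a$, let $[u;v]$ denote a cluster of $m$ independent points, each equal to $v$ with probability $p$ and to $u$ otherwise. Consider three worlds, whose first two clusters are
\[
[-2a;-a],\ [0;a];\qquad\quad [0;-a],\ [2a;a];\qquad\quad [-2a;-a],\ [2a;a].
\]
In each world the two means are at least $2a=\Delta$ apart. If $k\ge3$, the other $n-2m$ points form $k-2$ distant shared clusters.

Couple the worlds so that all three have $B_1$ points at $-a$ and $B_2$ points at $a$, where $B_1,B_2$ are independent $\Binom(m,p)$. Share as many points as possible at each location. The union then has $n+m-\min\{B_1,B_2\}$ points. Since $\delta m\le\floor{mp}$, we have $\PP[\delta m\le B_1\le m/2]\ge1/2-2p\ge1/4$, and likewise for $B_2$. So with probability at least $1/16$ the union has at most $n+q$ points, and each of the locations $-2a,0,2a$ carries at least $m/2$ points shared by the two worlds that use it.

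Suppose that a labeling makes fewer than $m/4$ errors in all three worlds. Then these three groups of points and the $k-2$ distant clusters have pairwise different majority labels. This requires $k+1$ labels, which is impossible. Lemma~\ref{lmm:worlds}(i), with $f=1/3$, gives $n\ell^*\ge m/4$.

(ii) For version (P) with $x=5$, the condition $d\le\delta n$ makes $\xi$ bounded in terms of $k$ and $\alpha$. Theorem~\ref{thm:upper} then gives the upper bound. The argument of Appendix~\ref{app:exp} is uniform over $q\ge m/2$ and gives the exponential lower bound. Finally, $L\log(1/\delta)\le d\le\sqrt\delta\,m/\alpha$, so Theorem~\ref{thm:lower} with $\delta_0=1/2$ gives the other lower bound. \hfill$\square$

\section{Technical results}\label{app:tech}

\begin{lemma}\label{lmm:avg}
Fix $x\ge1$ and $b\ge0$, and let $\phi(s)=\sqrt{2\log(4ek^2n/s)+2x}$. With probability at least $1-e^{-x}/2$, every nonempty $S\subseteq[n]$ satisfies
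\[
\|\bar w_S\|\le\phi(|S|)+\sqrt{d/|S|},\qquad \ip{\bar w_S}{u}\le\phi(|S|)+b\sqrt{d/|S|}.
\]
The second bound holds simultaneously for all unit vectors $u$ within distance $b$ of some $(\theta_h-\theta_g)/\|\theta_h-\theta_g\|$, $g\ne h$.
\end{lemma}

\begin{proof}
Let $X$ be sub-Gaussian with parameter 1, and fix $u_0\in\reals^d$ and $y>0$. We claim that, with probability at least $1-e^{-y}$,
\begin{equation}\label{eq:local}
\ip Xu\le\sqrt{2y}+b\sqrt d\qquad\text{whenever }\|u\|\le1\text{ and }\|u-u_0\|\le b.
\end{equation}
For $b=0$ this is Chernoff's bound. For $b>0$ put $\lambda=\sqrt{2y}$, $\beta=\lambda\sqrt d/b$, $\nu_u=\calN(u,I_d/\beta)$ and $F(v)=\lambda\ip Xv-\lambda^2\|v\|^2/2$. Since $\EE\int e^Fd\nu_{u_0}\le1$, we have $\log\int e^Fd\nu_{u_0}\le y$ with probability at least $1-e^{-y}$. On this event, the Gibbs variational inequality gives, for all $u$,
\[
\lambda\ip Xu-\frac{\lambda^2}2\Big(\|u\|^2+\frac d\beta\Big)=\int F\,d\nu_u\le y+\frac\beta2\|u-u_0\|^2 .
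\]
Rearranging proves \eqref{eq:local}.

Apply the claim to $X=\sqrt s\,\bar w_S$ with $s=|S|$ and $y=s\phi(s)^2/2$. Use it once with $(u_0,b)=(0,1)$ and once for each of the $k(k-1)$ directions. Since $\binom ns\le(en/s)^s$, the total failure probability is at most $k^2\sum_{s\ge1}(e^{-x}/(4k^2))^s\le e^{-x}/2$.
\end{proof}

\begin{lemma}\label{lmm:proj}
Fix integers $1\le r\le n$ and $D\ge1$, and let $x\ge1$. With probability at least $1-e^{-x}/4$, all $S\subseteq[n]$ of size $r$ and all orthogonal projections $P$ of rank at most $D$ satisfy
\[
\sum_{i\in S}\|Pw_i\|^2\le C\big(D(r+d)+r\log(en/r)+x\big),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $W_S$ be the matrix with rows $w_i$, $i\in S$. The square root of the left side is at most $\sup_Z\ip{W_S}{Z}$, over $r\times d$ matrices $Z$ of rank at most $D$ and unit Frobenius norm. This set has a $\frac14$-net of size at most $36^{D(r+d+1)}$ \cite[Lemma 3.1]{CP11}. A difference of two of its elements is a sum of two mutually orthogonal matrices of rank at most $D$. Hence the supremum is at most $(1-\sqrt2/4)^{-1}$ times the maximum over the net. Each $\ip{W_S}{Z}$ is sub-Gaussian with parameter 1. A union bound over the net and over $S$ finishes the proof.
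\end{proof}

A \emph{world} is a random parameter together with a labeled sample that follows \eqref{eq:model} given that parameter. When several worlds are defined on one probability space, points with equal coordinates in different worlds may be declared \emph{shared}. They are then counted once in the union of the samples. Errors in each world are counted under the best permutation for that world.

\begin{lemma}\label{lmm:worlds}
Consider $M$ worlds and an event $\calG$ on which all their parameters belong to the model class and the union of their samples has at most $n+q$ points.
\begin{itemize}
\item[(i)] Suppose that on $\calG$ every labeling of the union makes at least $K$ errors in each of at least $fM$ worlds. If $f\,\PP[\calG]>0.01$, then $n\ell^*\ge K$.
\item[(ii)] Let $M=2$ and $\PP[\calG]>0.02$. Suppose that on $\calG$ at least $K$ shared points have label 1 in both worlds, and at least $K$ have label 1 in the first and label 2 in the second. Then $n\ell^*\ge K/2$.
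\end{itemize}
\end{lemma}

\begin{proof}
(i) Given the parameter and sample of world $t$, let the adversary draw the rest of the construction from its conditional law. On $\calG$ it presents the union, in an order that does not depend on $t$. Off $\calG$ it adds nothing. If $n\ell^*<K$, then conditioning on the parameter shows that some estimator satisfies
\[
\PP[\calG\text{ holds and there are at least $K$ errors in world }t]\le0.01\qquad\text{for every }t.
\]
On $\calG$ the estimator has the same input for all $t$. Averaging over $t$ gives $f\,\PP[\calG]\le0.01$, a contradiction.

(ii) Let $\pi,\pi'$ be the optimal permutations of a labeling in the two worlds. If $\pi(1)\ne\pi'(1)$, each point of the first kind is an error in at least one world. Otherwise $\pi(1)\ne\pi'(2)$, and the same holds for each point of the second kind. One of the worlds thus has at least $K/2$ errors, and (i) applies with $f=1/2$.
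\end{proof}

\begin{thebibliography}{99}

\bibitem{JYK} S. Jana, K. Yang, and S. Kulkarni. Adversarially robust clustering with optimality guarantees. arXiv:2306.09977.

\bibitem{LZ16} Y. Lu and H. H. Zhou. Statistical and computational guarantees of Lloyd's algorithm and its variants. arXiv:1612.02099, 2016.

\bibitem{LZZ21} M. L\"offler, A. Y. Zhang, and H. H. Zhou. Optimality of spectral clustering in the Gaussian mixture model. \emph{Ann. Statist.}, 49(5), 2021.

\bibitem{Nd22} M. Ndaoud. Sharp optimal recovery in the two component Gaussian mixture model. \emph{Ann. Statist.}, 50(4), 2022.

\bibitem{EGV24} B. Even, C. Giraud, and N. Verzelen. Computation-information gap in high-dimensional clustering. In \emph{COLT}, 2024.

\bibitem{JFK} S. Jana, J. Fan, and S. Kulkarni. A provable initialization and robust clustering method for general mixture models. \emph{IEEE Trans. Inform. Theory}, 71(9), 2025.

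\bibitem{SSH23} P. R. Srivastava, P. Sarkar, and G. A. Hanasusanto. A robust spectral clustering algorithm for sub-Gaussian mixture models with outliers. \emph{Oper. Res.}, 71(1), 2023.

\bibitem{DKS18} I. Diakonikolas, D. M. Kane, and A. Stewart. List-decodable robust mean estimation and learning mixtures of spherical Gaussians. In \emph{STOC}, 2018.

\bibitem{DKKLT22} I. Diakonikolas, D. M. Kane, D. Kongsgaard, J. Li, and K. Tian. Clustering mixture models in almost-linear time via list-decodable mean estimation. In \emph{STOC}, 2022.

\bibitem{DKLP23} I. Diakonikolas, D. M. Kane, J. C. H. Lee, and T. Pittas. Clustering mixtures of bounded covariance distributions under optimal separation. arXiv:2312.11769, 2023.

\bibitem{DHPT24} I. Diakonikolas, S. B. Hopkins, A. Pensia, and S. Tiegel. SoS certifiability of subgaussian distributions and its algorithmic applications. arXiv:2410.21194, 2024.

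\bibitem{Dm24} D. Dmitriev, R.-D. Buhai, S. Tiegel, A. Wolters, G. Novikov, A. Sanyal, D. Steurer, and F. Yang. Robust mixture learning when outliers overwhelm small groups. arXiv:2407.15792, 2024.

\bibitem{LM22} A. Liu and A. Moitra. Minimax rates for robust community detection. arXiv:2207.11903, 2022.

\bibitem{SCV18} J. Steinhardt, M. Charikar, and G. Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. In \emph{ITCS}, 2018.

\bibitem{DKKLT21} I. Diakonikolas, D. M. Kane, D. Kongsgaard, J. Li, and K. Tian. List-decodable mean estimation in nearly-PCA time. In \emph{NeurIPS}, 2021.

\bibitem{CG17} O. Catoni and I. Giulini. Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747, 2017.

\bibitem{CGR18} M. Chen, C. Gao, and Z. Ren. Robust covariance and scatter matrix estimation under Huber's contamination model. \emph{Ann. Statist.}, 46(5), 2018.

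\bibitem{HKMMM22} S. Hanneke, A. Karbasi, M. Mahmoody, I. Mehalel, and S. Moran. On optimal learning under targeted data poisoning. arXiv:2210.02713, 2022.

\bibitem{WLF22} W. Wang, A. Levine, and S. Feizi. Lethal dose conjecture on data poisoning. arXiv:2208.03309, 2022.

\bibitem{CHLLN23} C. L. Canonne, S. B. Hopkins, J. Li, A. Liu, and S. Narayanan. The full landscape of robust mean testing: sharp separations between oblivious and adaptive contamination. arXiv:2307.10273, 2023.

\bibitem{PN26} T. Peng and M. Neykov. Minimax rates for robust Gaussian mean estimation near the breakdown point under constraints. arXiv:2610.36283, 2026.

\bibitem{DS01} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~1, 2001.

\bibitem{KS98} M. Kearns and L. Saul. Large deviation methods for approximate probabilistic inference. In \emph{UAI}, 1998.

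\bibitem{BK13} D. Berend and A. Kontorovich. On the concentration of the missing mass. \emph{Electron. Commun. Probab.}, 18, 2013.

\bibitem{CP11} E. J. Cand\`es and Y. Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Trans. Inform. Theory}, 57(4), 2011.

\end{thebibliography}

\end{document}
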